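# Sign-imbalance and domino generating series with a bounded number of rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam proved Stanley's $2^{\lfloor n/2\rfloor}$ conjecture on sign-imbalance, and a product formula for a weighted sum of domino functions. We evaluate both sums over shapes with at most $k$ rows, for every $k$, keeping all the parameters. Previously the sign-imbalance sum was known up to three rows. As a consequence, the signs of the standard tableaux with $2N+1$ cells and at most $2n$ rows add up to the sum of the $n$ largest binomial coefficients $\binom Nj$. For odd $k$ we find the asymptotics: the sum grows like $k^N$ up to a power of $N$, and is eventually negative exactly when $k\equiv5\pmod 8$.

## 1. Introduction

Let $\ell(\lambda)$ and $o(\lambda)$ be the numbers of rows and of odd-length rows of a partition $\lambda$, and let $\lambda'$ be its conjugate. The sign of a standard Young tableau is the sign of the permutation obtained by reading it like a book. The *sign-imbalance* $I_\lambda$ is the sum of these signs over all standard tableaux of shape $\lambda$.

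Let $\mathcal P_r$ be the set of partitions with 2-core $\delta_r=(r,r-1,\dots,1)$. For $\lambda\in\mathcal P_r$ put
$$w(\lambda)=a^{(o(\lambda)-o(\delta_r))/2}\,b^{(o(\lambda')-o(\delta_r))/2},\qquad G_\lambda(X;q)=\sum_D q^{ev(D)}X^D .$$
Here $D$ runs over the semistandard domino tableaux of shape $\lambda/\delta_r$, and $ev(D)$ counts vertical dominoes in even columns.

### Known results

Lam [L1, Theorems 24 and 28] proved
$$\sum_{\lambda\vdash M}w(\lambda)I_\lambda=(a+b)^{\lfloor M/2\rfloor},\tag{1}$$
$$\sum_{\lambda\in\mathcal P_r}w(\lambda)G_\lambda(X;q)=\prod_i\frac{1+ax_i}{1-bx_i}\prod_{i<j}\frac1{1-x_ix_j}\prod_{i\le j}\frac1{1-qx_ix_j}.\tag{2}$$
Identity (1) is Stanley's conjecture [St], and (2) generalises two formulas of Kirillov, Lascoux, Leclerc and Thibon [KLLT].

Our normalisation loses no parameters. Replacing $a$ by $aq^{1/2}$ turns $q^{ev}$ into $q^{\mathrm{spin}}$. Lam and Stanley also mark the number $d(\lambda)$ of cells with both coordinates even. This is recovered by homogeneity, since the number of dominoes is $\deg w(\lambda)+2(d(\lambda)-d(\delta_r))$.

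Identity (1) has since been strengthened in three directions.

* Sjöstrand [Sj] showed that the cancellation in (1) persists when the largest subshape made of $2\times2$ blocks is fixed.
* Kim [Ki] extended (1) to skew shapes.
* Fu and Ting [FT] found the sum of the signs of all tableaux of a given size with at most **three** rows.

The first two results place no bound on the number of rows. We settle the third direction for every bound. Our theorems complement those of Sjöstrand and Kim and do not contain them.

For Schur functions (the case $a=q=0$), the row-bounded forms of (2) are the bounded Littlewood identities of Gordon, Bender–Knuth, Gessel and Goulden. See [HKKO] for their history and recent refinements. Baik and Rains [BR] treat the case without spin ($q=1$, empty core) by classical group integrals. I know of no earlier row-bounded form of (2) for general $q$, nor of (1) for a bound larger than three.

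### New results

Fix $k\ge r\ge0$, and write
$$k=2n+\epsilon\quad(\epsilon\in\{0,1\}),\qquad m=\lfloor (k-r)/2\rfloor,\qquad c=n-m .$$
Put $\omega(\nu)=a^{o(\nu)}q^{(|\nu|-o(\nu))/2}$. For $\ell(\mu)\le n$ define $\kappa(\mu)$ by
$$K:=\prod_{i=1}^n(1-bx_i)^{\epsilon-1}\sum_{\ell(\nu)\le m}\omega(\nu)s_\nu(x_1,\dots,x_n)=\sum_\mu\kappa(\mu)s_\mu(x_1,\dots,x_n).\tag{3}$$
For odd $k$, this says that $\kappa(\mu)=\omega(\mu)$ if $\ell(\mu)\le m$, and $\kappa(\mu)=0$ otherwise. For even $k$, it says that $\kappa(\mu)=\sum b^{|\mu/\nu|}\omega(\nu)$, summed over horizontal strips $\mu/\nu$ with $\ell(\nu)\le m$.

Let $H(t)=\sum_j h_j(X)t^j$ and $f_j=\sum_i h_i(X)h_{i+j}(X)$. Define linear maps $L_1,\dots,L_n$ on power series in one variable, term by term, by
$$L_i(x^l)=f_{l-n+i}-f_{l+n+2-i}.$$
Finally, set
$$\beta(x)=(1-bx)^{\epsilon-1},\qquad g_c(x)=\frac{x^c(1+ax)\beta(x)}{1-qx^2},\qquad \Omega_c(x,y)=g_c(x)g_c(y)\frac{x-y}{1-qxy}.$$

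**Theorem 1.** *The series $S_{k,r}(X)=\sum_{\lambda\in\mathcal P_r,\ \ell(\lambda)\le k}w(\lambda)G_\lambda(X;q)$ is given by*
$$S_{k,r}=H(b)^\epsilon\sum_{\ell(\mu)\le n}\kappa(\mu)\det\big(f_{\mu_j-j+i}-f_{\mu_j-j-i+2n+2}\big)_{i,j=1}^n.\tag{4}$$
*It is also a single Pfaffian:*
$$S_{k,r}=H(b)^\epsilon\, q^{-\lfloor (m-1)^2/4\rfloor}\operatorname{Pf}\begin{pmatrix}A&B\\-B^T&0\end{pmatrix}.\tag{5}$$
*Here $A_{ij}=(L_i\otimes L_j)\Omega_c$ for $1\le i,j\le n$. Row $i$ of $B$ is $L_i(\beta),L_i(x\beta),\dots,L_i(x^{c-1}\beta)$, followed by $L_i(g_c)$ if $m$ is odd.*

For sign-imbalance, define
$$F_k(M)=\sum_{\lambda\vdash M,\ \ell(\lambda)\le k}w(\lambda)I_\lambda .$$
Its value $\Sigma_k(M)$ at $a=b=1$ is the sum of the signs of all standard tableaux with $M$ cells and at most $k$ rows.

Let $\operatorname{osc}_n(j,\mu)$ count the walks of length $j$ from $\emptyset$ to $\mu$ through partitions with at most $n$ rows, where each step adds or removes one cell.

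**Theorem 2.** *Let $k\ge1$ and $r\in\{0,1\}$, and evaluate $\kappa$ at $q=-1$. With the convention $0^0=1$,*
$$F_k(2N+r)=\sum_{j=0}^N\binom Nj(\epsilon b)^{N-j}\sum_\mu\kappa(\mu)\operatorname{osc}_n(j,\mu).$$
*The series $\sum_N F_k(2N+r)t^N/N!$ is the right side of (5) at $q=-1$, $h_j=t^j/j!$.*

For example, the formula gives $F_3(6)=b^3+3ab^2+a$. Directly, the shapes $(6),(5,1),(4,1,1),(4,2),(2,2,2),(3,3),(3,2,1)$ contribute $b^3,\ ab^2,\ 2ab^2,\ b,\ -b,\ a,\ 0$.

Even and odd bounds behave very differently.

**Theorem 3.** *Let $n\ge1$ and $N\ge0$.*

1. *$F_{2n}(2N+2)=(a+b)F_{2n}(2N+1)$.*
2. *If $ab=1$, then $F_{2n}(2N+1)=\sum a^{\#\mathrm{down}}b^{\#\mathrm{up}}$, summed over the walks with $N$ steps $\pm1$ that start at $0$ and never reach $-n$.*

*In particular,*
$$\Sigma_{2n}(2N+1)=\tfrac12\,\Sigma_{2n}(2N+2)=\sum_{-n<N-2j\le n}\binom Nj .\tag{6}$$

Thus Stanley's $2^N=\sum_j\binom Nj$ splits term by term. The tableaux with $2N+1$ cells and either $2n-1$ or $2n$ rows contribute exactly the $n$th largest binomial coefficient, counted with multiplicity.

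**Theorem 4.** *Let $T_k(N)$ be the number of standard tableaux with $N$ cells and at most $k$ rows. For fixed $n\ge 1$, as $N\to\infty$,*
$$\Sigma_{2n+1}(2N)=\Sigma_{2n+1}(2N+1)\sim(-1)^{\lfloor n^2/4\rfloor}\,2^{-n^2}\,T_{2n+1}(N).$$

By Regev [Re], $T_k(N)$ is asymptotic to a positive constant times $k^NN^{-k(k-1)/4}$. The sign in Theorem 4 is negative exactly when $2n+1\equiv5\pmod8$.

**Method.** Section 3 shows that $S_{k,r}$ is determined by its restriction to $n$ variables, and Section 4 computes that restriction. The use of classical group characters for bounded sums follows the spirit of [BR]. The passage from (4) to (5) is the standard minor-summation technique, as in [Ste].

## 2. Beads and domino operators

Represent $\lambda$ by beads at the positions $\lambda_i-i$, $i\ge1$, and call the other integers *gaps*. Adding a domino means moving a bead from some position $p$ to a gap at $p+2$.

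Suppose that this bead is the $i$th from the right. If $p+1$ is a gap, the domino is horizontal and lies in row $i$. Otherwise it is vertical, and lies in rows $i-1,i$ and column $\lambda_i+1$. Note that $\lambda_i$ is the number of gaps to the left of $p$.

A horizontal domino strip is a sequence of moves from strictly increasing positions. We call it a *sweep*. A semistandard domino tableau with entries at most $n$ is a sequence of $n$ sweeps, possibly empty, starting from the core.

Give the dominoes the following weights.

| horizontal, odd row | horizontal, even row | vertical, odd column | vertical, even column |
|:-:|:-:|:-:|:-:|
| $b$ | $1/b$ | $a$ | $q/a$ |

A horizontal domino in row $i$ preserves $o(\lambda)$ and changes $o(\lambda')$ by $2(-1)^{i-1}$. The transposed statement holds for vertical dominoes. Hence the product of the weights in a tableau $D$ of shape $\lambda/\delta_r$ is $w(\lambda)q^{ev(D)}$.

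Work over $\mathbb F=\mathbb Q(a,b,q^{1/2})$, in the vector space with the partitions as basis. Let $u_p$ perform the move $p\to p+2$ and multiply by its weight, giving $0$ if the move is impossible. Then
$$\mathbf H(t)=\cdots(1+tu_1)(1+tu_0)(1+tu_{-1})\cdots$$
is the sum of all sweeps.

The coefficients of $\mathbf H(t)$ commute with one another ([LLT]; [L2, Theorem 3]). In those references horizontal dominoes have weight $1$ and vertical dominoes have a constant weight, here $q^{1/2}$. Our operators are conjugate to theirs by the diagonal map $\lambda\mapsto w(\lambda)|_{a\to aq^{-1/2}}\,\lambda$.

So the ring $\Lambda$ of symmetric functions over $\mathbb F$ acts on our space, with $\sum h_jt^j$ acting as $\mathbf H(t)$. Since $u_p^2=0$, the series $\sum e_jt^j$ acts as
$$\mathbf E(t)=\mathbf H(-t)^{-1}=\cdots(1+tu_{-1})(1+tu_0)(1+tu_1)\cdots .$$
Thus $\mathbf E(t)$ visits the beads from right to left, and each bead either stays or moves once.

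Let $\sigma$ be the linear functional equal to $1$ on partitions with at most $k$ rows and to $0$ on all other partitions. Put $\psi(F)=\sigma(F\cdot\delta_r)$ for $F\in\Lambda$. Then
$$S_{k,r}(X)=\sum_\nu m_\nu(X)\,\psi(h_\nu),\tag{7}$$
where $m_\nu$ is the monomial symmetric function.

## 3. Reduction to $n$ variables

Define vector spaces of polynomials
$$P_{2j}=\{\phi\in\mathbb F[t]:t^{2j}\phi(1/t)=\phi(t)\},\qquad P_{2j+1}=(1+bt)P_{2j}.$$

**Lemma 5.** *For every partition $\mu$, we have $\sigma(\mathbf E(t)\mu)\in P_k$.*

*Proof.* If $\ell(\mu)>k$, the polynomial is zero. Otherwise, the resulting shape has at most $k$ rows exactly when no bead after the $k$th moves. Let $Z_j$ be the total weight of all choices for beads $1,\dots,j$, with a factor $t$ for each move. We prove $Z_j\in P_j$ by induction, starting from $Z_0=1$.

Put $b_i=b^{(-1)^{i-1}}$. Let $\Gamma_l(y)=1+yt+t^2+yt^3+\cdots$, ending in degree $l$. We first note that
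$$tP_i\subseteq P_{i+2},\qquad \Gamma_l(b_{i+1})P_i\subseteq P_{i+l}.\tag{8}$$
Indeed, $t\in P_2$, and $\Gamma_l(y)\in P_l$ for even $l$. For odd $l$ we have $\Gamma_l(y)=(1+yt)(1+t^2+\dots+t^{l-1})$. Also $(1+b_{i+1}t)P_i\subseteq P_{i+1}$, because $(1+bt)(1+t/b)\in P_2$. This proves (8).

Given $j\ge1$, choose $s<j$ with $\mu_s>\mu_{s+1}=\dots=\mu_j$, where $\mu_0=\infty$. Beads $s+1,\dots,j$ start at consecutive positions. Let $\eta=1$ if $\mu_s=\mu_{s+1}+1$, and $\eta=0$ otherwise. Let $\gamma$ be the weight of a vertical domino in column $\mu_j+1$.

The choices for beads $1,\dots,i$ in which bead $i$ moves have total weight $Z_i-Z_{i-1}$. Write this as $Z_i^h+Z_i^v$, according as that move is horizontal or vertical.

Bead $s+1$ can only move horizontally. It is blocked exactly when $\eta=1$ and bead $s$ stayed. For $s+2\le i\le j$, bead $i$ can move horizontally exactly when bead $i-1$ did. Thus
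$$Z^h_{s+1}=tb_{s+1}(Z_s-\eta Z_{s-1}),\qquad Z_i^h=tb_iZ^h_{i-1}.$$

For $s+2\le i\le j$, bead $i$ can move vertically exactly when bead $i-1$ stayed and the target is empty. The target is always empty if $i=s+2$. For larger $i$ it is empty exactly when bead $i-2$ moved. Thus
$$Z^v_{s+2}=\gamma tZ_s,\qquad Z_i^v=\gamma t(Z_{i-2}-Z_{i-3})\quad(s+3\le i\le j).$$

Sum over $s<i\le j$ and use $\Gamma_l(y)-1=yt\,\Gamma_{l-1}(1/y)$. This gives
$$Z_j=\Gamma_{j-s}(b_{s+1})Z_s-\eta\, b_{s+1}t\,\Gamma_{j-s-1}(b_s)Z_{s-1}+\gamma tZ_{j-2},$$
where the last term is omitted if $j=s+1$. By (8) and induction, each term lies in $P_j$. ∎

Let $R$ be the ring of Laurent polynomials in $z_1,\dots,z_n$ over $\mathbb F$ that are invariant under permutations and inversions of the variables. It has a basis of symplectic characters
$$sp_\mu=D_\mu/D_\emptyset,\qquad D_\mu=\det\big(z_i^{\mu_j+n+1-j}-z_i^{-(\mu_j+n+1-j)}\big),\qquad \ell(\mu)\le n.$$

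Let $O_\mu(X)$ denote the determinant in (4). For $i\ge1$,
$$H(z)H(1/z)(z^i-z^{-i})=\sum_{l\ge1}(f_{l-i}-f_{l+i})(z^l-z^{-l}).$$
Apply this to the entries of $D_\emptyset$. The Cauchy–Binet formula then gives
$$\prod_{i=1}^nH(z_i)H(1/z_i)=\sum_\mu O_\mu(X)\,sp_\mu(z).\tag{9}$$
The classical symplectic Cauchy identity (see [Su]) evaluates these coefficients in $n$ variables:
$$O_\mu(x_1,\dots,x_n)=s_\mu(x_1,\dots,x_n)\prod_{i<j}(1-x_ix_j)^{-1}.\tag{10}$$

**Proposition 6.** *There are scalars $\kappa^*(\mu)$ such that $S_{k,r}(X)=H(b)^\epsilon\sum_{\ell(\mu)\le n}\kappa^*(\mu)O_\mu(X)$.*

*Proof.* Let $\rho:\Lambda\to R$ be evaluation at $z_1^{\pm1},\dots,z_n^{\pm1}$, together with one further variable $b$ if $\epsilon=1$. Define $e'_j$ by
$$\sum_j e_j't^j=(1+bt)^{-\epsilon}\sum_j e_jt^j,$$
with $e'_j=0$ for $j<0$. The elements $e'_1,e'_2,\dots$ freely generate $\Lambda$. Their images are $\rho(e'_j)=e_j(z_1^{\pm1},\dots,z_n^{\pm1})$. The first $n$ images freely generate $R$, and $\rho(e'_j)=\rho(e'_{2n-j})$. Hence $\rho$ is onto, and its kernel is generated by the elements $e'_j-e'_{2n-j}$ with $j>n$.

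Lemma 5 says that $\sigma((e'_j-e'_{2n-j})\cdot\mu)=0$ for every partition $\mu$. Therefore $\psi$ vanishes on the whole ideal $\ker\rho$, and $\psi=\bar\psi\circ\rho$ for a linear functional $\bar\psi$ on $R$. By (7) and the ordinary Cauchy identity,
$$S_{k,r}(X)=H(b)^\epsilon\,\bar\psi\Big(\prod_iH(z_i)H(1/z_i)\Big).$$
Now apply (9) and take $\kappa^*(\mu)=\bar\psi(sp_\mu)$. ∎

## 4. The sum in $n$ variables

**Lemma 7.** *In a semistandard domino tableau of shape $\lambda/\delta_r$ with entries at most $n$, every horizontal domino lies in the first $2n$ rows.*

*Proof.* Fix a parity class of positions, and count its beads to the right of its leftmost gap. For a 2-core this count is zero.

If the leftmost gap is at $p$ when a sweep begins, the beads at $p-4,p-6,\dots$ cannot move during that sweep. So the count rises by at most one during each sweep. At all times, therefore, every gap has at most $n$ beads of its own parity to its right.

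Just after a horizontal move $p\to p+2$, both $p$ and $p+1$ are gaps. Hence at most $2n$ beads lie at positions $\ge p+2$. Their number is the row of the domino. ∎

We now use domino insertion, due to Barbasch–Vogan and Garfinkle, in the growth diagram form of van Leeuwen and Lam. Write a signed permutation as a word $\pi_1\cdots\pi_N$ of nonzero integers. Insertion into $\delta_r$ produces two standard domino tableaux of the same shape. Let $Q^r(\pi)$ be the recording tableau. We need three facts from [L1].

**(I)** [L1, Lemmas 6 and 7, Proposition 15 and its proof, Corollary 16; see also Ki]. The map $\pi\mapsto Q^r(\pi)$ is a bijection from signed involutions to standard domino tableaux with core $\delta_r$. In the weight of $Q^r(\pi)$, the exponents of $a$, $b$ and $q$ are respectively the numbers of negative fixed points, positive fixed points and negative 2-cycles of $\pi$. In particular, the weight does not depend on $r$.

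**(II)** [L1, Lemma 9]. For any signed permutation, $\pi_i<\pi_{i+1}$ holds exactly when dominoes $i$ and $i+1$ of $Q^r(\pi)$ go from left to right, that is, can belong to one sweep.

**(III)** [L1, Proposition 4 and the local rules]. Let $\pi^{i,j}$ be the subword of $\pi_1\cdots\pi_i$ formed by the entries of absolute value at most $j$, and let $\lambda(i,j)$ be its shape. These shapes increase with $i$ and with $j$, by at most one domino at each step.

* If $\pi_i=-j$, then $\lambda(i,j)$ is $\lambda(i-1,j-1)$ with a vertical domino added in column 1.
* Otherwise, $\lambda(i,j)$ can have more rows than both $\lambda(i-1,j)$ and $\lambda(i,j-1)$ only if $\lambda(i,j)/\lambda(i-1,j)$ is a horizontal domino.

For the last point, note that the only other local rules that create cells add either one cell diagonally below and to the right of an overlap, or a vertical domino in the column to the right of an existing one. Neither meets column 1.

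Say that a word has *at most $n$ runs* if it is a concatenation of $n$ increasing words, possibly empty. Let $L(\pi)$ be the length of the longest decreasing subsequence of negative entries of $\pi$.

**Lemma 8.** *If $\pi$ has at most $n$ runs and $Q^r(\pi)$ has shape $\lambda$, then*
$$r+2L(\pi)\le\ell(\lambda)\le\max\{r+2L(\pi),\,2n\}.$$

*Proof.* Along a decreasing subsequence of negative entries $\pi_i=-j$, both $i$ and $j$ strictly increase. By (III), each such entry adds two rows. This gives the lower bound.

For the upper bound, use induction on $n$. If $n=0$, the word is empty. Let $n\ge1$, and assume that $\ell=\ell(\lambda)>\max\{r,2n\}$, since otherwise there is nothing to prove.

Choose $(i,j)$ minimal such that $\lambda(i,j)$ has $\ell$ rows. Then $i,j\ge1$. The domino $\lambda(i,j)/\lambda(i-1,j)$ meets row $\ell$ and belongs to $Q^r(\pi^{i,j})$. The subword $\pi^{i,j}$ has at most $n$ runs, so (II) and Lemma 7 show that this domino is vertical. By (III), $\pi_i=-j$, and $\lambda(i-1,j-1)$ has $\ell-2$ rows.

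The entry $-j$ is both the last and the smallest entry of $\pi^{i,j}$, so it forms a run by itself. Hence $\pi^{i-1,j-1}$ has at most $n-1$ runs. Since $\ell-2>2(n-1)$, induction gives
$$\ell-2\le r+2L(\pi^{i-1,j-1})\le r+2L(\pi)-2.\qquad∎$$

We also use Littlewood's identities [Mac, I.5, Examples 7 and 8]:
$$\sum_\xi b^{o(\xi')}s_\xi=\prod_i\frac1{1-bx_i}\prod_{i<j}\frac1{1-x_ix_j},\qquad \sum_\nu\omega(\nu)s_\nu=\frac{\prod_i(1+ax_i)}{\prod_{i\le j}(1-qx_ix_j)}.\tag{11}$$

**Proposition 9.** *In the variables $x_1,\dots,x_n$,*
$$S_{k,r}=\prod_i\frac1{1-bx_i}\prod_{i<j}\frac1{1-x_ix_j}\sum_{\ell(\nu)\le m}\omega(\nu)s_\nu .$$

*Proof.* By (I) and (II), semistandard tableaux with entries at most $n$ correspond to signed involutions $\pi$ together with a splitting of $\pi$ into $n$ increasing words. The weight does not depend on $r$. Since $k\ge2n$, Lemma 8 shows that $\ell(\lambda)\le k$ is equivalent to $L(\pi)\le m$. Consequently
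$$S_{k,r}(x_1,\dots,x_n)=S_{k+j,r+j}(x_1,\dots,x_n)\qquad\text{for all }j\ge0.$$
To compute the terms of degree $N$, we may therefore keep $n$ and $m$ fixed and assume that $r>4N$.

In $\delta_r$, one parity class is filled up to position $r-1$, and the other up to $-r-2$. During the first $N$ moves, all moves in the first class are therefore horizontal, and all moves in the second class are vertical. The two classes evolve independently. Together they encode a pair of ordinary semistandard tableaux, of shapes $\xi$ and $\nu$, say.

A cell in row $i$ of $\xi$ is a horizontal domino in row $i$. A cell in column $j$ of $\nu$ is a vertical domino in column $j$. So the product of the weights is $b^{o(\xi')}\omega(\nu)$, and $\ell(\lambda)=r+2\ell(\nu)$. Summing over $\xi$ by (11) gives the result. ∎

**Proof of (4).** Restrict Proposition 6 to $n$ variables, and use (10) and Proposition 9. This gives $\sum\kappa^*(\mu)s_\mu(x_1,\dots,x_n)=K$. These Schur polynomials are linearly independent, so $\kappa^*=\kappa$. ∎

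## 5. The Pfaffian, and the proof of Theorem 2

Call an antisymmetric power series in $j$ variables a *$j$-form*. The product of an $i$-form $F$ and a $j$-form $G$ is
$$F\wedge G=\sum_{I}\operatorname{sgn}(I,I^c)\,F(x_I)\,G(x_{I^c}),$$
summed over the $i$-subsets $I$ of $\{1,\dots,i+j\}$. This product is associative and graded commutative. For 1-forms $\phi_i$ and a 2-form $\Omega$,
$$\phi_1\wedge\dots\wedge\phi_j=\det(\phi_l(x_i)),\qquad \Omega^{\wedge j}/j!=\operatorname{Pf}(\Omega(x_i,x_l)).$$
Write $[\,\cdot\,]_j$ for the $j$-form component. In an expression $\exp(\Omega)\wedge(1+g)$, the exponential uses $\wedge$, and $1$ is the unit 0-form.

Schur's Pfaffian identity for rational functions (see [Ste]) states that
$$\Big[\exp\Big(g(y)g(y')\frac{y-y'}{y+y'}\Big)\wedge(1+g)\Big]_j=\prod_{i=1}^j g(y_i)\prod_{i<l}\frac{y_i-y_l}{y_i+y_l}.\tag{12}$$
The factors $g(y_i)$ can be taken out of both sides. The odd case then follows from the even case by setting the last variable to zero.

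Let $\Delta=\prod_{i<j}(x_i-x_j)$, so that $\Delta s_\mu=x^{\mu_1+n-1}\wedge\dots\wedge x^{\mu_n}$. If $\ell(\nu)\le m$, the last $c$ exponents of $\Delta s_\nu$ are $c-1,\dots,0$. By (3), and (11) in $m$ variables,
$$\Delta K=\Big(\prod_{i=1}^m g_c(x_i)\prod_{i<j\le m}\frac{x_i-x_j}{1-qx_ix_j}\Big)\wedge x^{c-1}\beta\wedge\dots\wedge\beta .$$
The substitution $y=(1+q^{1/2}x)/(1-q^{1/2}x)$ turns $\frac{y-y'}{y+y'}$ into $q^{1/2}\frac{x-x'}{1-qxx'}$. Since $\binom m2-\lfloor m/2\rfloor=2\lfloor(m-1)^2/4\rfloor$, identity (12) gives
$$\Delta K=q^{-\lfloor(m-1)^2/4\rfloor}\,\big[\exp(\Omega_c)\wedge(1+g_c)\big]_m\wedge x^{c-1}\beta\wedge\dots\wedge\beta .\tag{13}$$

**Proof of (5).** We have $(L_1\otimes\dots\otimes L_n)(\Delta s_\mu)=O_\mu$. So (4) says that
$$S_{k,r}=H(b)^\epsilon(L_1\otimes\dots\otimes L_n)(\Delta K).$$
All sums converge degree by degree, because $f_j$ has no terms of degree less than $|j|$.

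If $B$ has columns $B_1,\dots,B_l$, then the Pfaffian in (5) is the top coefficient of $\exp(A)\wedge B_l\wedge\dots\wedge B_1$ in the exterior algebra on $n$ generators. Applying $L_1\otimes\dots\otimes L_n$ to (13) therefore gives (5). ∎

**Proof of Theorem 2.** We use the following results of White and Stanley ([Wh], [St]; see [L1, Propositions 20–22]). If $\lambda$ has 2-core $\delta_r$ with $r\ge2$, then $I_\lambda=0$. If $r\le1$, then $I_\lambda=\sum_D(-1)^{ev(D)}$, summed over the standard domino tableaux of shape $\lambda/\delta_r$.

Thus $F_k(2N+r)$ is the coefficient of $x_1\cdots x_N$ in $S_{k,r}$ at $q=-1$. The specialisation $h_j\mapsto t^j/j!$ produces the exponential generating function of these coefficients. This proves the second assertion.

Put $\tau=\sum_i(z_i+z_i^{-1})$. The determinant formula for $sp_\mu$ shows that $\tau\, sp_\mu=\sum sp_\nu$, summed over the $\nu$ with at most $n$ rows that differ from $\mu$ by one cell. Hence
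$$\tau^j=\sum_\mu\operatorname{osc}_n(j,\mu)\,sp_\mu.\tag{14}$$
Under our specialisation, $H(b)$ becomes $e^{bt}$ and the left side of (9) becomes $e^{t\tau}$. So $O_\mu$ becomes $\sum_j\operatorname{osc}_n(j,\mu)t^j/j!$, and the first assertion follows from (4). ∎

## 6. Even bounds: proof of Theorem 3

Here $q=-1$, $\epsilon=0$ and $c=r\in\{0,1\}$, so
$$\beta=\frac1{1-bx},\qquad g_0=\frac{(1+ax)\beta}{1+x^2},\qquad g_1=xg_0.$$
Write $\Phi_r$ for $\Delta K$. By (13),
$$\begin{aligned}\Phi_0&=(-1)^{\lfloor(n-1)^2/4\rfloor}\,[\exp(\Omega_0)\wedge(1+g_0)]_n,\\ \Phi_1&=(-1)^{\lfloor(n-2)^2/4\rfloor}\,[\exp(\Omega_1)\wedge(1+g_1)]_{n-1}\wedge\beta.\end{aligned}$$

On 1-forms define $\partial\phi=x\phi+(\phi-\phi(0))/x$. On other forms let $\partial$ be the sum of this operator over all the variables. Then $\partial(F\wedge G)=\partial F\wedge G+F\wedge\partial G$. Moreover, $\partial$ acts on $\Delta s_\mu$ by adding or removing one cell in all possible ways within $n$ rows. Theorem 2 therefore reads
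$$F_{2n}(2N+r)=[x_1^{n-1}x_2^{n-2}\cdots x_n^0]\ \partial^N\Phi_r.\tag{15}$$

Let $\Omega=g(x)g(y)\frac{x-y}{1+xy}$ for any series $g$. Since $x+x^{-1}+y+y^{-1}=(x+y)(1+xy)/(xy)$,
$$\partial\Omega=g(x)g(y)\frac{x^2-y^2}{xy}-\frac{\Omega(0,y)}x-\frac{\Omega(x,0)}y=(xg)\wedge\frac{g-g(0)}x .$$
The last expression equals $(xg)\wedge\partial g$, and also $\partial g\wedge\frac{g-g(0)}x$. Together with direct calculation, this gives
$$\begin{gathered}\partial g_0=(a+b)\beta,\qquad \partial g_1=(1+ax)\beta,\qquad\partial\beta=(x+b)\beta,\\ \partial\Omega_0=(a+b)\,g_1\wedge\beta,\qquad\partial\Omega_1=\partial g_1\wedge g_0,\qquad \Omega_0+\Omega_1=g_1\wedge g_0.\end{gathered}\tag{16}$$

**Part 1.** By (16),
$$\begin{aligned}\partial\big(\exp(\Omega_0)\wedge(1+g_0)\big)&=(a+b)\exp(\Omega_0)\wedge(1+g_1-g_1\wedge g_0)\wedge\beta\\&=(a+b)\exp(-\Omega_1)\wedge(1+g_1)\wedge\beta .\end{aligned}$$
Take $n$-form components. Replacing $-\Omega_1$ by $\Omega_1$ costs a sign $(-1)^{\lfloor(n-1)/2\rfloor}$. The identity
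$$\lfloor j^2/4\rfloor-\lfloor(j-1)^2/4\rfloor=\lfloor j/2\rfloor,\tag{17}$$
with $j=n-1$, now gives $\partial\Phi_0=(a+b)\Phi_1$. Part 1 follows from (15).

**Part 2.** Put $a=1/b$ and work over $\mathbb Q(b)$. Then $\partial g_1=a\,\partial\beta$. By (16), $\partial$ kills both
$$g^*=g_1-a\beta\qquad\text{and}\qquad\Omega^*=\Omega_1-a\,\beta\wedge g_0 .$$
Since $\beta\wedge\beta=0$, we may replace $g_1$ and $\Omega_1$ by $g^*$ and $\Omega^*$ in the formula for $\Phi_1$. Thus $\Phi_1=\Theta\wedge\beta$ with $\partial\Theta=0$, and so $\partial^N\Phi_1=\Theta\wedge\partial^N\beta$.

By (15), there are constants $\theta_0,\dots,\theta_{n-1}$, independent of $N$, such that
$$F_{2n}(2N+1)=\sum_{j=0}^{n-1}\theta_jM_{N,j},\qquad M_{N,j}=[x^j]\,\partial^N\beta .$$
In the basis $x^l$, the operator $\partial$ is the adjacency matrix of the path $0,1,2,\dots$. So $M_{N,j}$ is the sum of $b^{\text{endpoint}}$ over the $N$-step walks on this path that start at $j$.

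The matrix $(M_{N,j})_{0\le N,j<n}$ is unitriangular at $b=0$, and hence invertible over $\mathbb Q(b)$. The $\theta_j$ are therefore determined by the values with $N<n$. For those $N$ the row bound is vacuous, so (1) gives
$$F_{2n}(2N+1)=(b+b^{-1})^N=b^{1-n}M_{N,n-1}.$$
It follows that $F_{2n}(2N+1)=b^{1-n}M_{N,n-1}$ for **all** $N$. Shifting the walks down by $n-1$ proves Part 2.

Finally, let $N-2j>-n$. By the reflection principle, exactly $\binom Nj-\binom N{j-n}$ of these walks have $j$ down steps. The sum over $j$ telescopes to (6). ∎

## 7. Odd bounds: proof of Theorem 4

Let $k=2n+1$ and $a=b=1$. For both $r=0$ and $r=1$ we have $m=n$ and $\kappa=\omega$. So $\Sigma_k(2N)=\Sigma_k(2N+1)$ by Theorem 2.

Write $\omega_q$ to show the dependence on $q$. The $sp_\mu$ are real on the unit torus, and orthonormal for the Weyl measure $d\varpi$, whose density is $|D_\emptyset|^2/(2^nn!)$. Theorem 2 and (14) give
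$$\Sigma_k(2N)=\sum_\mu\omega_{-1}(\mu)\int(1+\tau)^Nsp_\mu\,d\varpi .\tag{18}$$
In the same way, Theorem 1 with $a=q=r=0$ and $b=1$ gives the classical formula $T_k(N)=\int(1+\tau)^Nd\varpi$. The function $|1+\tau|$ attains its maximum $k$ only at $z=(1,\dots,1)$. In particular, $T_k(N)^{1/N}\to k$.

**Localisation.** Each $D_\mu$ is a signed sum of distinct monomials, and different $\mu$ use disjoint sets of monomials. For a smooth function $\phi$ on the torus, $\sum_\mu|\int\phi\, sp_\mu\,d\varpi|$ is therefore at most the sum of the absolute values of the Fourier coefficients of $\phi\overline{D_\emptyset}$. Hence
$$\sum_\mu\Big|\int\phi\,sp_\mu\,d\varpi\Big|\le C_n\|\phi\|_{C^{n+1}}.\tag{19}$$

Choose a smooth function $0\le\chi\le1$, equal to $1$ near $(1,\dots,1)$ and supported in $U=\{z:|\arg z_i|<\pi/4\text{ for all }i\}$. Split the integrals in (18) using $1=\chi+(1-\chi)$.

By (19), the part containing $1-\chi$ is $O(N^{n+1}k_0^N)$ for some $k_0<k$. So it is negligible compared with $T_k(N)$. By (19) and dominated convergence, the other part equals
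$$\lim_{q\downarrow-1}\int\chi\,(1+\tau)^N\,W_q\,d\varpi,\qquad W_q=\sum_\mu\omega_q(\mu)\,sp_\mu .\tag{20}$$
The series $W_q$ converges absolutely and uniformly on the torus for each $q$ with $-1<q<0$.

**The limiting density.** Put $y=z+z^{-1}$ and $s=z-z^{-1}$, and define
$$C\phi=\frac{z\phi(z)-z^{-1}\phi(z^{-1})}{s}.$$
Since $D_\emptyset=\prod_i s_i\prod_{i<j}(y_i-y_j)$, we have
$$W_q\prod_{i<j}(y_i-y_j)=C^{\otimes n}(\Delta K).\tag{21}$$
Thus $D_\emptyset W_q$ is a Laurent polynomial divided by factors $1-qz_i^{\pm1}z_j^{\pm1}$. On $U$ these factors have modulus at least $1$ for $-1\le q\le0$. We may therefore take the limit in (20) by setting $q=-1$ in the rational function (21).

At $q=-1$ we have $zg_0(z)=(1+z)/y$, so $Cg_0=1/y$. Using $z^{\pm1}=(y\pm s)/2$, we also find
$$zz'\,\Omega_0(z,z')=\frac{(2+y+s)(2+y'+s')(sy'-ys')}{8yy'(y+y')}.$$
The part of the numerator that is odd in both $s$ and $s'$ is $2ss'(y'-y)$. Hence
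$$(C\otimes C)\Omega_0=-\frac1{yy'}\cdot\frac{y-y'}{y+y'} .$$
Apply $C^{\otimes n}$ to (13), and use (12) and (17). The result is
$$W_{-1}=\frac{(-1)^{\lfloor n^2/4\rfloor}}{\prod_iy_i\,\prod_{i<j}(y_i+y_j)} .$$
This function is continuous and bounded on $U$. Its value at $z=(1,\dots,1)$ is
$$(-1)^{\lfloor n^2/4\rfloor}\,2^{-n}\,4^{-\binom n2}=(-1)^{\lfloor n^2/4\rfloor}\,2^{-n^2}.$$

The positive measures $\chi\,(1+\tau)^Nd\varpi/T_k(N)$ have total mass tending to $1$, and they concentrate at $(1,\dots,1)$. Dividing (20) by $T_k(N)$ and letting $N\to\infty$ proves the theorem. ∎
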